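\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\R}{\mathbb R}
\newcommand{\Om}{\Omega}
\newcommand{\ch}{\widehat C}
\newcommand{\eps}{\epsilon}
\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
\newcommand{\cH}{\mathcal H}
\newcommand{\cM}{\mathcal M}
\newcommand{\cP}{\mathcal P}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cS}{\mathcal S}
\DeclareMathOperator{\diam}{diam}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{corollary}[equation]{Corollary}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}

\title[Accessible boundaries and isoperimetric inequalities]{An isoperimetric characterization of sharp Hausdorff content estimates for accessible boundaries in metric spaces}
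\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Eriksson-Bique, Gibara, Korte and Shanmugalingam proved that, in the presence of a Poincar\'e inequality, a Hausdorff content lower bound passes from the complement of a domain to its accessible boundary. We remove both the Poincar\'e inequality and the measure from this theorem, and we strengthen its conclusion to a local estimate that is attained by a uniform subdomain. Our hypothesis is a relative isoperimetric inequality for a content of slightly higher dimension. For every non-degenerate doubling gauge we show that this hypothesis is also necessary for the local estimate.
\end{abstract}

\maketitle

\noindent{\small Mathematics Subject Classification (2020): Primary: 28A78; Secondary: 30L15, 28A80.}

\section{Introduction}

Let $X$ be a complete, doubling and quasiconvex metric space with more than one point. Let $\Om\subsetneq X$ be a domain, and write $d_\Om(x)=d(x,\partial\Om)$ for $x\in\Om$. A rectifiable curve $\gamma$ from $x_0\in\Om$ to a point $w$ is a \emph{$c$-John curve} if $\ell(\gamma_{z,w})\le c\,d(z,\partial\Om)$ at each of its points $z$, where $\gamma_{z,w}$ is the part of $\gamma$ that comes after $z$. The points of $\partial\Om$ at which such curves end form the \emph{accessible boundary} $\partial_{x_0}\Om(c)$. Weighted Hardy inequalities can be derived, as in \cite{KL}, from lower bounds for the Hausdorff content of this set,
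\[
\cH^s_\infty(A):=\inf\Big\{\sum_i r_i^s: A\subset\bigcup_i B(x_i,r_i)\Big\}.
\]

Suppose that the complement of $\Om$ has uniformly large $s$-content. Koskela, Nandi and Nicolau \cite{KNN} for simply connected planar domains and $s=1$, and Azzam \cite{Az} in $\R^d$ for $s\le d-1$, showed that the accessible boundary has large $t$-content for every $t<s$. Azzam obtained this with a chord-arc subdomain. Estimates with the same loss were proved in spaces supporting a Poincar\'e inequality in \cite{GK,EGKS0}. Eriksson-Bique, Gibara, Korte and Shanmugalingam \cite{EGKS} then reached $t=s$, provided that $X$ supports a $p$-Poincar\'e inequality and the content has codimension greater than $p$.

In this paper we identify the property of $X$ that is responsible for the sharp estimate. Assume for the moment that $X$ is Ahlfors regular. Let $s(X)$ be the supremum of those $s\in[0,\dim X]$ for which there are constants $C,\Lambda\ge1$ such that
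\[
\min\{\cH^s_\infty(B\cap E),\cH^s_\infty(B\setminus E)\}\le C\,\cH^s_\infty(\Lambda B\cap\partial E)
\]
for all balls $B$ and all sets $E\subset X$.

\begin{theorem}\label{thm:regular}
Let $X$ be complete, quasiconvex and Ahlfors regular, and let $0<s\le\dim X$. Then $s<s(X)$ if and only if there are constants $\Delta>0$ and $C_0\ge1$, and for all $\delta\in(0,1)$ and $\ch>1$ a constant $c\ge1$, with the following property.

If a domain $\Om$ satisfies $\cH^s_\infty(B(x,\ch d_\Om(x))\setminus\Om)\ge\delta\,d_\Om(x)^s$ for all $x\in\Om$, then
\[
\cH^s_\infty\big(\partial_{x_0}\Om(c)\cap B(x_0,C_0R)\big)\ge\Delta\min\big\{\cH^s_\infty(B(x_0,R)\setminus\Om),\ d_\Om(x_0)^s\big\}
\]
whenever $x_0\in\Om$ and $d_\Om(x_0)\le R\le\ch d_\Om(x_0)$.
\end{theorem}

This is a special case of a result for general gauges, in which no measure appears. As in \cite{EGKS}, a \emph{gauge} $\xi$ assigns a positive number $\xi(B)=\xi(x,r)$ to each ball $B=B(x,r)$. It is \emph{doubling} if $\xi(B)\le D\,\xi(B')$ whenever $B$ and $B'$ meet and their radii differ by a factor of at most $2$. The content $\cH^\xi_r(A)$ is the infimum of $\sum_i\xi(B_i)$ over countable covers of $A$ by balls of radius at most $r$. We put
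\[
\xi_\eps(x,r):=r^\eps\,\xi(x,r),\qquad r_X:=2\diam X\in(0,\infty].
\]

\begin{definition}\label{def:iso}
Let $\psi$ be a doubling gauge. We say that $X$ is \emph{$\psi$-thick} if $\psi(B)\le C\,\cH^\psi_r(B)$ for all balls $B$ of radius $r\le r_X$. We say that $X$ \emph{supports a $\psi$-isoperimetric inequality} if it is $\psi$-thick and there are $C_I,\Lambda\ge1$ such that, for all these balls and all $E\subset X$,
\begin{equation}\label{eq:iso}
\min\{\cH^\psi_r(B\cap E),\cH^\psi_r(B\setminus E)\}\le C_I\,\cH^\psi_r(\Lambda B\cap\partial E).
\end{equation}
\end{definition}

We consider the same class of domains as \cite{EGKS}, namely those for which
\begin{equation}\label{eq:hyp}
\cH^\xi_{d_\Om(x)}\big(B(x,\ch d_\Om(x))\setminus\Om\big)\ge\delta\,\xi(x,d_\Om(x))\qquad\text{for all }x\in\Om.
\end{equation}
The size of the complement near a point $x\in\Om$ is measured by
\[
m(x,R):=\min\Big\{\cH^\xi_R(B(x,R)\setminus\Om),\ \inf_{d_\Om(x)\le s\le R}\xi(x,s)\Big\}.
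\]
The second term is needed when $R$ is much larger than $d_\Om(x)$, as one sees when $\Om$ is a ball. Finally, we call $\xi$ \emph{non-degenerate} if $X$ is $\xi$-thick and there are $C,\alpha>0$ such that
\begin{equation}\label{eq:decay}
\xi(x,\lambda r)\le C\lambda^\alpha\,\xi(x,r)\qquad\text{for }x\in X,\ 0<\lambda\le1,\ 0<r\le r_X.
\end{equation}
For $\xi(x,r)=r^s$ on an Ahlfors regular space this just says that $0<s\le\dim X$.

\begin{theorem}\label{thm:main}
Let $X$ be a complete, doubling and quasiconvex metric space, and let $\xi$ be a doubling gauge. Consider the following statements.
\begin{enumerate}
\item[(A)] For some $\eps>0$, the space $X$ supports a $\xi_\eps$-isoperimetric inequality.
\item[(B)] There are $\Delta>0$ and $C_0\ge1$, and for all $\delta\in(0,1)$ and $\ch>1$ there is $c\ge1$, with the following property. If $\Om$ satisfies \eqref{eq:hyp}, $x_0\in\Om$ and $d_\Om(x_0)\le R\le\ch d_\Om(x_0)$, then there is a $c$-uniform domain $V\subset\Om$ with $B(x_0,R/c)\subset V\subset B(x_0,cR)$ and
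\[
\cH^\xi_R\big(\partial V\cap\partial\Om\cap B(x_0,C_0R)\big)\ge\Delta\,m(x_0,R).
\]
\item[(C)] With the same quantifiers as in {\rm(B)},
\[
\cH^\xi_R\big(\partial_{x_0}\Om(c)\cap B(x_0,C_0R)\big)\ge\Delta\,m(x_0,R).
\]
\end{enumerate}
Then {\rm(A)} implies {\rm(B)}, and {\rm(B)} implies {\rm(C)}. If $\xi$ is non-degenerate, then the three statements are equivalent. All implications are quantitative.
\end{theorem}

Neither part of non-degeneracy can be dropped from the converse. For $X=\R$ and $\xi\equiv1$, statement (C) holds because a nearest boundary point is accessible. For $X=\R^d$ and $\xi=r^s$ with $s>d$, it holds vacuously. In both cases (A) fails.

To compare with \cite{EGKS}, let $\mu$ be a doubling measure and put $h_q(x,r)=\mu(B(x,r))/r^q$. A gauge $\xi$ has \emph{codimension at least $q$} if $\xi(x,R)/\xi(x,r)\le C\,h_q(x,R)/h_q(x,r)$ for all $x$ and all $r\le R$.

\begin{corollary}\label{cor:PI}
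Let $X$ be complete, and let $\mu$ be a doubling measure supporting a $p$-Poincar\'e inequality, $1\le p<\infty$. If the doubling gauge $\xi$ has codimension at least $q$ for some $q>p$, then {\rm(A)}, {\rm(B)} and {\rm(C)} hold.
\end{corollary}

For $R=\ch d_\Om(x_0)$, the hypothesis \eqref{eq:hyp} gives $m(x_0,R)\ge C(\ch)^{-1}\delta\,\xi(x_0,d_\Om(x_0))$, so we recover the estimate of \cite[Theorem~1.4]{EGKS}. Even in that setting, two things are gained. The accessible points lie on a single uniform subdomain, and the worst-case constant $\delta$ is replaced by the actual size of the complement near $x_0$. Our John constant $c$ depends on $\delta$. So does the one produced by the proof in \cite{EGKS}, although the statement there chooses it before $\delta$. Appendix~\ref{sec:app} shows that this dependence cannot be avoided.

Theorem~\ref{thm:main} also applies to spaces such as the Sierpi\'nski carpet, whose Hausdorff measure supports no Poincar\'e inequality; see \cite{MTW}.

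\begin{corollary}\label{cor:carpet}
For the standard Sierpi\'nski carpet, $s(X)=\log2/\log3$. Thus, for $\xi=r^s$ with $0<s\le\dim X$, statements {\rm(B)} and {\rm(C)} hold exactly when $s<\log2/\log3$.
\end{corollary}

We point out that the converse in Theorem~\ref{thm:main} uses the fact that $\Delta$ does not depend on $\delta$ and $\ch$. We do not claim that (A) is necessary for the weaker conclusion of \cite{EGKS}.

The proof that (A) implies (B) builds a tree of Whitney balls, as in \cite{Az,GK}. It uses the dichotomy discovered in \cite{EGKS}: either the boundary can be reached, or whatever blocks the way is large. Here we detect the blocking through connected components, which lets us keep track of how nearby branches are joined. The converse is a self-improvement result, and like the Keith--Zhong theorem \cite{KZ,EB} it is proved by comparing scales. Starting from a small separating set, we pass to an almost minimal one, prove a De Giorgi type density estimate for it, and turn it into a domain that violates (C). Minimizing a separating set in order to regularize it is a known device in $\R^d$; see \cite{DS}. The size of separating sets is related to the $1$-Poincar\'e inequality in \cite{KoLa,CC}, and it underlies the topological Hausdorff dimension of \cite{BBE}.

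Sections~\ref{sec:prelim} and~\ref{sec:prep} collect the tools. Sections~\ref{sec:suff} and~\ref{sec:nec} prove the two main implications and can be read independently of each other. Theorem~\ref{thm:regular} and the corollaries are proved in Section~\ref{sec:cor}.

\section{Preliminaries}\label{sec:prelim}

The space $X$ is \emph{doubling} if each ball is covered by a bounded number of balls of half the radius. It is \emph{quasiconvex} if any two points are joined by a curve whose length is at most a fixed multiple of their distance. Since $X$ is also complete, its closed bounded subsets are compact.

\subsection{Notational conventions}

A ball $B$ is open and comes with a center and a radius $r_B$. The concentric ball of radius $\lambda r_B$ is $\lambda B$, and $\overline B$ is the corresponding closed ball. For a family $\cB$ of balls we write $\xi(\cB)=\sum_{b\in\cB}\xi(b)$ and $\lambda\cB=\{\lambda b:b\in\cB\}$, and $\cB|_A$ denotes the family of those members of $\cB$ that meet $A$.

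The symbols $\lesssim$ and $\simeq$ hide constants that depend only on the \emph{data}, by which we mean the constants in the standing assumptions on $X$ and $\xi$. Unless we say otherwise, they do not depend on $\delta$, $\ch$ or $\Om$. We constantly use the fact that nearby balls of comparable radii have comparable gauges.

\subsection{Hausdorff content}

\begin{lemma}\label{lem:scale}
Let $\xi$ be a doubling gauge and $\tau\ge1$.
\begin{enumerate}
\item[(a)] $\cH^\xi_{\tau r}\le\cH^\xi_r\le C(\tau)\,\cH^\xi_{\tau r}$.
\item[(b)] If $F\subset B(x,\tau r)$ and $r\le R\le\infty$, then
\[
\min\Big\{\cH^\xi_r(F),\inf_{r\le s\le R}\xi(x,s)\Big\}\le C(\tau)\,\cH^\xi_R(F).
\]
\end{enumerate}
\end{lemma}

\begin{proof}
For (a), which is \cite[Lemma~2.2]{EGKS}, cover each ball with radius in $(r,\tau r]$ by boundedly many balls of radius $r$. For (b), take a cover of $F$ by balls that meet $F$. Either all radii are at most $r$, or some ball has radius $s\in(r,R]$, and then its gauge is comparable to $\xi(x,s)$.
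\end{proof}

By this lemma, $r_X$ may be replaced by any fixed multiple of itself in Definition~\ref{def:iso}. Also, in (B) and (C) it is enough to consider
\begin{equation}\label{eq:range}
\ch\ge2\qquad\text{and}\qquad 2d_\Om(x_0)\le R\le r_X.
\end{equation}
Indeed, \eqref{eq:hyp} persists when $\ch$ is increased. Smaller $R$ are reduced to $R=2d_\Om(x_0)$ by (a), and larger $R$ are reduced to $R=r_X$ by (b).

The next lemma estimates the content of a set assembled from separated pieces.

\begin{lemma}\label{lem:subst}
Let $\eps\ge0$, $\lambda\ge1$, $\beta>0$ and $0<h\le r$. Let $B_i$ be finitely many balls of radii $r_i\le h$ such that the balls $3B_i$ are pairwise disjoint. Suppose that $F_i\subset\overline{B_i}$ satisfy $\cH^\xi_{r_i}(F_i)\ge\beta\,\xi(B_i)$, and that $Z\subset\bigcup_i\lambda B_i$. Then
\[
\min\{r^{-\eps},\beta h^{-\eps}\}\,\cH^{\xi_\eps}_r(Z)\le C(\lambda,\eps)\,\cH^\xi_r\Big(\bigcup_iF_i\Big).
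\]
\end{lemma}

\begin{proof}
Let $\cC$ cover $\bigcup_iF_i$ with radii at most $r$. Let $I$ be the set of those $i$ for which $F_i$ meets some $b\in\cC$ with $r_b>r_i$. In that case $\lambda B_i\subset(\lambda+2)b$. For $i\notin I$ the members of $\cC|_{F_i}$ lie in $3B_i$, and so $\beta\sum_{i\notin I}\xi(B_i)\le\xi(\cC)$. The set $Z$ is covered by $(\lambda+2)\cC$ together with the balls $\lambda B_i$, $i\notin I$. By Lemma~\ref{lem:scale}(a),
\[
\cH^{\xi_\eps}_r(Z)\le C(\lambda,\eps)\,(r^\eps+\beta^{-1}h^\eps)\,\xi(\cC).\qedhere
\]
\end{proof}

\subsection{A weak maximal function bound}

Given a doubling gauge $\psi$ and a finite family $\cB$ of balls, set
\[
\cM_r\cB(x):=\sup_{0<s\le r}\frac{\psi(\cB|_{B(x,s)})}{\psi(x,s)}.
\]

\begin{lemma}\label{lem:weak}
Let $\cB$ be a finite family of balls with radii in $[\sigma,r]$.
\begin{enumerate}
\item[(a)] Let $\phi$ be a doubling gauge. The set of points $x\notin\bigcup4\cB$ such that $\psi(\cB|_{B(x,s)})>\phi(x,s)$ for some $s\le r$ is covered by a finite family $\cD$ with radii in $[\sigma,10r]$ and $\phi(\cD)\le C\psi(\cB)$. Here $C$ depends only on the doubling constant of $\phi$.
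\item[(b)] For $0<\kappa\le1$, the set $\bigcup4\cB\cup\{\cM_r\cB>\kappa\}$ is covered by a finite family $\cD$ with radii in $[\sigma,10r]$ and $\psi(\cD)\lesssim\psi(\cB)/\kappa$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $x$ and $s=s_x$ be as in (a). If $b\in\cB$ meets $B(x,s_x)$, then $3r_b<s_x$, so $b\subset B(x,2s_x)$ and $s_x>\sigma$. The $5$-covering theorem gives disjoint balls $B(x_i,2s_i)$ such that the balls $B(x_i,10s_i)$ cover the set. The families $\cB|_{B(x_i,s_i)}$ are non-empty and pairwise disjoint. Hence there are finitely many of them, and $\sum_i\phi(x_i,s_i)\le\psi(\cB)$. This proves (a). For (b), take $\phi=\kappa\psi$ and add the family $4\cB$.
\end{proof}

\subsection{Uniform domains}

A domain $V$ is \emph{$c$-uniform} if any two points $a,b\in V$ are joined by a curve $\gamma$ in $V$ such that $\ell(\gamma)\le c\,d(a,b)$ and
\begin{equation}\label{eq:cigar}
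\min\{\ell(\gamma_{a,z}),\ell(\gamma_{z,b})\}\le c\,d(z,X\setminus V)\qquad\text{for all }z\in\gamma.
\end{equation}

\begin{proof}[Proof that {\rm(B)} implies {\rm(C)}]
Let $w\in\partial V\cap\partial\Om$. By the Arzel\`a--Ascoli theorem there is a curve $\gamma$ from $x_0$ to $w$, of length at most $c^2R$, that satisfies \eqref{eq:cigar}. On its second half, \eqref{eq:cigar} gives the John condition. For $z$ on its first half and $l=\ell(\gamma_{x_0,z})$ we have $d(z,X\setminus V)\ge\max\{R/c-l,l/c\}\ge R/(2c^2)$. Hence $w\in\partial_{x_0}\Om(2c^4)$.
\end{proof}

\section{Preparation for the proof of Theorem~\ref{thm:main}}\label{sec:prep}

\subsection{Reduction to geodesic spaces}\label{sub:geo}

The length metric $d'$ of $X$ is geodesic and satisfies $d\le d'\le Ld$, where $L$ is the quasiconvexity constant. The function $\xi(x,r)$ is a doubling gauge for $d'$ as well, and the contents in the two metrics are comparable. So (A) and non-degeneracy do not depend on which metric is used. Condition \eqref{eq:hyp} passes from either metric to the other, with new $\delta$ and $\ch$. With the obvious notation, $m(x,R)\lesssim m'(x,LR)$ and $m'(x,R)\lesssim m(x,R)$, so (B) and (C) are also unaffected. We therefore assume in Subsection~\ref{sub:unif} and Sections~\ref{sec:suff}--\ref{sec:nec} that $X$ is geodesic.

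Balls are then connected. If we set $d_\Om=0$ outside $\Om$, then $d_\Om=d(\cdot,X\setminus\Om)$. By moving along a geodesic towards the center of $B$, one sees that
\begin{equation}\label{eq:inball}
\text{if }w\in\overline B,\text{ then }B\cap B(w,s)\text{ contains a ball of radius }\tfrac12\min\{r_B,s\}.
\end{equation}

\subsection{An avoidance property}

The following definition retains only the topological part of the conclusion of \cite[Lemma~3.4]{EGKS}.

\begin{definition}\label{def:avoid}
The space $X$ has the \emph{$\psi$-avoidance property} if there are $\kappa\in(0,1)$ and $L\ge2$ for which the following holds. Let $E\subset X$, $x\in E$, $y\notin E$ and $r=d(x,y)$, and let $\cB$ be a finite family of balls that covers $\partial E\cap(B(x,Lr)\cup B(y,Lr))$. Then $x$ or $y$ belongs to $\bigcup4\cB\cup\{\cM_{Lr}\cB>\kappa\}$.
\end{definition}

\begin{lemma}\label{lem:avoid}
If $X$ is $\psi$-thick and has the $\psi$-avoidance property, then it supports a $\psi$-isoperimetric inequality.
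\end{lemma}

\begin{proof}
Let $\Lambda=2L+2$ and $r=r_B$. Any cover of $\Lambda B\cap\partial E$ by balls of radius at most $r$ contains a finite cover $\cB$ of $\overline{(2L+1)B}\cap\partial E$. The set $H=\bigcup4\cB\cup\{\cM_{2Lr}\cB>\kappa\}$ contains one point out of every pair $x\in B\cap E$, $y\in B\setminus E$. Hence it contains $B\cap E$ or $B\setminus E$. By Lemmas~\ref{lem:weak}(b) and~\ref{lem:scale}(a), $\cH^\psi_r(H)\le C(\kappa,L)\,\psi(\cB)$.
\end{proof}

\subsection{Constructing uniform subdomains}\label{sub:unif}

The quasihyperbolic metric $k$ of $\Om$ is the length metric with line element $ds/d_\Om$. Along a curve that starts at $a$ and has $k$-length $l$, we have $e^{-l}\le d_\Om/d_\Om(a)\le e^l$. Moreover,
\begin{equation}\label{eq:qh}
k(a,b)\le2d(a,b)/d_\Om(a)\qquad\text{if }d(a,b)\le d_\Om(a)/2.
\end{equation}
In particular $k(a,b)\simeq d(a,b)/d_\Om(a)$ when $k(a,b)\le1/4$.

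\begin{lemma}\label{lem:unif}
Let $x_0\in\Om$, $R>0$, $A\ge1$ and $\emptyset\ne F\subset X\setminus\Om$. Suppose that points $p(w,r)\in\Om$ are given for $w\in F$ and $0<r\le R$, and that
\begin{enumerate}
\item[(i)] $d(p(w,r),w)\le Ar$, $d_\Om(p(w,r))\ge r/A$ and $k(p(w,R),x_0)\le A$;
\item[(ii)] $k(p(w,r),p(w,r'))\le A$ if $r/2\le r'\le r$;
\item[(iii)] $k(p(w,r),p(w',r))\le A$ if $d(w,w')\le r$.
\end{enumerate}
Then there is a $c$-uniform domain $V\subset\Om$ with $B(x_0,R/c)\subset V\subset B(x_0,cR)$ and $\overline F\subset\partial V\cap\partial\Om$. The constant $c$ depends only on $A$ and the doubling constant of $X$.
\end{lemma}

\begin{proof}
In this proof constants may depend on $A$. Note that $d_\Om(p(w,r))\simeq r$. Let $V_0$ be the union of the $k$-balls of radius $2A$ centered at the points $p(w,r)$. We enlarge $V_0$ by the method of Rajala \cite{Ra}, applied to the metric $k$.

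Fix a small $\lambda\in(0,1/100)$. Given $V_{n-1}$, take a maximal $\lambda^n$-separated subset $N_n$ of $(V_{n-1},k)$. Choose radii $\rho_x\in[2\lambda^n,3\lambda^n]$, $x\in N_n$, one at a time, so that
\[
k(x,x')-\rho_x-\rho_{x'}\notin[0,10\lambda^{n+1}]\qquad\text{for }x\ne x'.
\]
Only the boundedly many $x'$ with $k(x,x')\le7\lambda^n$ restrict $\rho_x$, and each of them excludes an interval of length $10\lambda^{n+1}$. So the choice is possible if $\lambda$ is small in terms of the doubling constant. Let $V_n$ be the union of the $k$-balls with centers $x\in N_n$ and radii $\rho_x$, and let $V=\bigcup_nV_n$. We record three properties.
\begin{enumerate}
\item $V_{n+1}$ contains the $\lambda^{n+1}$-neighborhood of $V_n$ in the metric $k$. By \eqref{eq:qh}, $d(z,X\setminus V)\ge\lambda^{n+1}d_\Om(z)/2$ for $z\in V_n$.
\item For $n\ge1$, each point of $V_n$ is joined to $V_{n-1}$ by a curve in $V_n$ of $k$-length less than $3\lambda^n$. Concatenating such curves, we join any $a\in V$ to any $V_n$ by a curve of $k$-length at most $4\lambda^{n+1}$. By (1), this curve satisfies $\ell(\gamma_{a,z})\lesssim d(z,X\setminus V)$.
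\item If $n\ge1$, $a,b\in V_n$ and $k(a,b)\le10\lambda^{n+1}$, then the balls of $V_n$ that contain $a$ and $b$ satisfy $k(x,x')<\rho_x+\rho_{x'}$, by the choice of the radii. So they intersect, and $a,b$ are joined in $V_n$ by a curve of $k$-length at most $12\lambda^n$.
\end{enumerate}

Let $a,b\in V$ be distinct. Suppose first that $\lambda^{n+2}<k(a,b)\le\lambda^{n+1}$ for some $n\ge1$. Join both points to $V_n$ by (2), and join the two end points by (3). The resulting curve has length $\lesssim\lambda^nd_\Om(a)\lesssim d(a,b)$, and it satisfies \eqref{eq:cigar} by (1) and (2).

Suppose next that $k(a,b)>\lambda^2$, so that $d_\Om(a)+d_\Om(b)\lesssim d(a,b)$. Join $a$ and $b$ to $V_0$ by (2), and continue in $V_0$, along curves of $k$-length less than $2A$, to points $p(w,r)$ and $p(w',r')$. Then $r\simeq d_\Om(a)$, $r'\simeq d_\Om(b)$, and
\[
s:=\min\big\{R,\max\{r,r',d(w,w')\}\big\}\lesssim d(a,b).
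\]
Consider the sequence
\[
p(w,r),\ p(w,2r),\ \dots,\ p(w,s),\ p(w',s),\ \dots,\ p(w',2r'),\ p(w',r'),
\]
with $x_0$ inserted in the middle if $s=R$. Consecutive points are joined in $V_0$ by curves of $k$-length less than $2A$. The piece at scale $u$ has length $\lesssim u$ and, by (1), distance $\gtrsim u$ from $X\setminus V$. Summing a geometric series gives \eqref{eq:cigar} and the length bound. So $V$ is uniform. The remaining claims follow from (i) and (1).
\end{proof}

\section{Proof of Theorem~\ref{thm:main}: sufficiency}\label{sec:suff}

We assume (A), put $\psi=\xi_\eps$, and prove (B). Fix $\Om$, $x_0$ and $R$ as in (B) and \eqref{eq:range}.

Let $y\in\Om$. On a geodesic from $y$ to a nearest boundary point there is a point $x$ with $d_\Om(x)=d_\Om(y)/\ch$, and then $B(x,\ch d_\Om(x))\subset B(y,2d_\Om(y))$. As in \cite[Section~3.1]{EGKS}, applying \eqref{eq:hyp} at $x$ gives $\delta_1=\delta_1(\delta,\ch)>0$ such that
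\begin{equation}\label{eq:delta1}
m(y,2d_\Om(y))\ge\delta_1\,\xi(y,d_\Om(y))\qquad\text{for all }y\in\Om.
\end{equation}

For a ball $B$ with $r_B\le2r_X$ we use the normalized content
\[
|E|_B:=\cH^\psi_{r_B}(E)/\psi(B).
\]
There is $C_1\ge1$ such that $C_1^{-1}|E|_B\le|E|_Q\le C_1|E|_B$ whenever $Q\subset B$ and $r_Q=r_B/2$. The parameters of the proof are fixed in the following order.
\begin{enumerate}
\item Since $X$ is $\psi$-thick, we can choose $\theta>0$ with $|B|_B\ge(C_1+4)\theta$ for all such $B$.
\item The constant $\Delta\in(0,1)$ depends only on the data. It is determined in Lemma~\ref{lem:content}.
\item Choose $t>0$ with
\begin{equation}\label{eq:t}
100\Lambda\ch t\le1\qquad\text{and}\qquad(4\ch t)^\eps\le\Delta\delta_1.
\end{equation}
\end{enumerate}
For points or subsets of $\Om$, we write $E\sim E'$ if the $k$-diameter of $E\cup E'$ is bounded in terms of the data, $\delta$ and $\ch$.

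\subsection{Clear balls and screens}

For a ball $B$ and $h=tr_B$, let
\[
O_B:=\bigcup\{B(y,h):y\in\Lambda B,\ d_\Om(y)\ge2h\}.
\]
Each component $U$ of this open set contains a ball of radius $h$, so there are finitely many components. We have $d_\Om\ge h$ on $\overline U$. Since $\partial U$ misses $O_B$, we also have $d_\Om<2h$ on $\Lambda B\cap\partial U$. The connected set $\overline U$ is covered by $C(t)$ balls of radius $h/2$ centered in it, so its $k$-diameter is at most $2C(t)$ by \eqref{eq:qh}.

We call $B$ \emph{clear} if $O_B$ has a component $U_B$ with $|B\setminus U_B|_B\le\theta$. This component is unique, because $|B|_B>2\theta$. A \emph{screen of width $h$} for a ball $Q$ is a set $Z\subset\Lambda Q$ such that
\[
h\le d_\Om<2h\ \text{ on }Z\qquad\text{and}\qquad|Z|_Q\ge\theta/(C_1C_I).
\]

\begin{lemma}\label{lem:dich}
Let $B$ be clear, and let $Q\subset B$ be a ball with $r_Q=r_B/2$. If $Q$ is clear, then $U_Q\sim U_B$. If $Q$ is not clear, then it has a screen $Z$ of width $tr_Q$ with $Z\sim U_B$.
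\end{lemma}

\begin{proof}
By the choice of $\theta$ we have $|Q\cap U_B|_Q\ge4\theta$. If $Q$ is clear, then $U_Q$ must therefore meet $U_B$.

Suppose that $Q$ is not clear. Let $U_1,\dots,U_n$ be the components of $O_Q$ that meet $Q\cap U_B$. They cover $Q\cap U_B$, because $d_\Om\ge2tr_Q$ on $U_B$. We claim that some union $E$ of these components satisfies
\[
|Q\cap E|_Q>\theta\qquad\text{and}\qquad|Q\setminus E|_Q>\theta.
\]
If $|Q\cap U_i|_Q>\theta$ for some $i$, then $E=U_i$ works, since $Q$ is not clear. Otherwise take $E=U_1\cup\dots\cup U_j$, with the least $j$ for which $|Q\cap E|_Q>\theta$. Then $|Q\cap E|_Q\le2\theta$, and so $|Q\setminus E|_Q>\theta$.

By \eqref{eq:iso}, the set $Z=\Lambda Q\cap\partial E\subset\bigcup_i\partial U_i$ is a screen. Each $U_i$ meets $U_B$, so $Z\sim U_B$.
\end{proof}

\subsection{The tree}

We construct a tree whose nodes are points $y\in\Om$ with radii $R_y$ satisfying $2d_\Om(y)\le R_y\le\ch d_\Om(y)$. The root is $x_0$, with $R_{x_0}=R$. Every other node has $R_y=2d_\Om(y)$.

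Given a node $y$, put
\[
B_y=B(y,2R_y),\qquad T_y=\overline B(y,4\Lambda R_y),\qquad S=\overline B(y,R_y)\setminus\Om.
\]
By \eqref{eq:t}, the ball $B(y,d_\Om(y)/2)$ lies in a component $U$ of $O_{B_y}$. There are three types of nodes.

\emph{Type 1: $|B_y\setminus U|_{B_y}>\theta$.} Let $Q$ be the smallest of the balls $2^{-j}B_y$, $j\ge0$, for which $|Q\setminus U|_Q>\theta$. Then $r_Q>d_\Om(y)/2$. By minimality $|\frac12Q\cap U|_{\frac12Q}\ge\theta$, and so $|Q\cap U|_Q\ge\theta/C_1$. By \eqref{eq:iso}, the set $Z_Q=\Lambda Q\cap\partial U$ is a screen for $Q$ of width $h_Q=2tR_y$, and $Z_Q\sim y$. We set $\cQ_y=\{Q\}$.

If $y$ is not of type 1, then $B_y$ is clear and $y\in U_{B_y}$. For $v\in S$ we then consider the decreasing chain of balls
\[
B_{-1}(v)=B_y,\qquad B_j(v)=B(v,2^{-j}R_y),\quad j\ge0.
\]
Let $G_y$ be the set of $v\in S$ for which all these balls are clear. For $v\in S\setminus G_y$, let $Q(v)$ be the first one that is not clear.

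\emph{Type 2: $\cH^\xi_{R_y}(G_y)\ge\frac12\cH^\xi_{R_y}(S)$.} Such a node has no children.

\emph{Type 3: the remaining case.} Cover $G_y$ by balls of radius at most $R_y$ with total gauge less than $\frac12\cH^\xi_{R_y}(S)$. The part $S'$ of $S$ that is not covered is compact, and
\begin{equation}\label{eq:Sprime}
\cH^\xi_{R_y}(S')\ge\tfrac12\cH^\xi_{R_y}(S)\ge\tfrac12m(y,R_y).
\end{equation}
Finitely many balls $Q(v)$ cover $S'$. Select among them a family $\cQ_y$ such that the balls $10\Lambda Q$, $Q\in\cQ_y$, are pairwise disjoint and the balls $50\Lambda Q$ cover $S'$. Lemma~\ref{lem:dich}, applied to $Q$ and its predecessor in the chain, gives each $Q\in\cQ_y$ a screen $Z_Q$ of width $h_Q=tr_Q$.

For nodes of types 1 and 3 we have
\begin{equation}\label{eq:width}
tr_Q\le h_Q\le\min\{4\ch t\,r_Q,\ 2tR_y\}\qquad\text{for }Q\in\cQ_y.
\end{equation}
Let $Y_Q$ be a maximal $100\Lambda h_Q$-separated subset of $Z_Q$. The children of $y$ are the points of the finite sets $Y_Q$, $Q\in\cQ_y$. For $y'\in Y_Q$, \eqref{eq:t} and \eqref{eq:width} give
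\begin{equation}\label{eq:nest}
2h_Q\le R_{y'}<4h_Q\le R_y/2,\qquad T_{y'}\subset\overline B(y',16\Lambda h_Q)\subset2\Lambda Q\subset T_y.
\end{equation}
In particular, distinct children of $y$ have disjoint sets $T_{y'}$.

Put $F_0(y)=T_y$. If $y$ is of type 2, let $F_{n+1}(y)=\overline{G_y}$. Otherwise let $F_{n+1}(y)$ be the union of the sets $F_n(y')$ over the children $y'$ of $y$. These sets are compact and decrease with $n$.

\begin{lemma}\label{lem:content}
If $\Delta$ is small enough in terms of the data, then $\cH^\xi_{R_y}(F_n(y))\ge\Delta\,m(y,R_y)$ for all nodes $y$ and all $n\ge0$.
\end{lemma}

\begin{proof}
For $n=0$ this holds because $S\subset T_y$. Assume it for $n$ and all nodes. If $y$ is of type 2, then it holds for $n+1$ as soon as $\Delta\le1/2$.

Otherwise, fix $Q\in\cQ_y$ and let $F_Q=\bigcup_{y'\in Y_Q}F_n(y')\subset2\Lambda Q$. By the inductive hypothesis and \eqref{eq:delta1}, Lemma~\ref{lem:subst} applies to the balls $B(y',16\Lambda h_Q)$ and the set $Z_Q$, with $\lambda=7$ and $\beta\simeq\Delta\delta_1$. Using \eqref{eq:width} and \eqref{eq:t}, we obtain
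\begin{equation}\label{eq:gain}
\cH^\xi_{r_Q}(F_Q)\gtrsim\min\{r_Q^{-\eps},\Delta\delta_1h_Q^{-\eps}\}\,\psi(Q)=\xi(Q).
\end{equation}

If $y$ is of type 1, then $Q$ is centered at $y$ and $d_\Om(y)/2<r_Q\le2R_y$. So \eqref{eq:gain} and Lemma~\ref{lem:scale}(b) give
\[
\cH^\xi_{R_y}(F_{n+1}(y))\gtrsim\inf_{r_Q\le s\le2R_y}\xi(y,s)\gtrsim m(y,R_y).
\]
If $y$ is of type 3, we apply Lemma~\ref{lem:subst} again, now with exponent $0$, to the balls $2\Lambda Q$, the sets $F_Q$ and $Z=S'$. By \eqref{eq:gain} and \eqref{eq:Sprime}, $\cH^\xi_{R_y}(F_{n+1}(y))\gtrsim m(y,R_y)$.

The implicit constants do not depend on $\Delta$, $\delta$, $\ch$, $t$ or $n$. Taking $\Delta$ below them closes the induction.
\end{proof}

\subsection{Conclusion of the proof}

\begin{proof}[Proof that {\rm(A)} implies {\rm(B)}]
Let $F_\infty=\bigcap_nF_n(x_0)\subset B(x_0,5\Lambda R)$. Any open cover of $F_\infty$ covers some $F_n(x_0)$, so Lemma~\ref{lem:content} gives
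\[
\cH^\xi_R(F_\infty)\ge\Delta\,m(x_0,R)>0.
\]
Let $F$ consist of the points of the sets $G_y$, with $y$ of type 2, and of the limits of the infinite branches of the tree. Then $F\subset X\setminus\Om$ and $F_\infty\subset\overline F$. It remains to define points $p(w,r)$ as in Lemma~\ref{lem:unif}. From now on constants may depend on $\delta$ and $\ch$.

Each $w\in F$ determines a branch. For $0<r\le R$, let $y=y(w,r)$ be the last node of this branch with $R_y\ge r$. If $y$ is not of type 2, let $y'\in Y_Q$ be the next node. Note that then $r>R_{y'}\ge2h_Q\ge2tr_Q$.
\begin{itemize}
\item If $y$ is of type 1, then $r\simeq R_y$, and we put $p(w,r)=y$.
\item If $y$ is of type 2, let $v=w$, and let $j\ge-1$ be the largest index with $2^{-j}R_y>r$.
\item If $y$ is of type 3, let $v$ be the center of $Q$, and let $j\ge-1$ be the largest index with $2^{-j}R_y>\max\{r,r_Q\}$.
\end{itemize}
In the last two cases the balls $B_i(v)$, $i\le j$, are clear, and $d(v,w)\lesssim r\simeq2^{-j}R_y$. We let $p(w,r)$ be any point of $U_{B_j(v)}$. In all cases $d(p(w,r),w)\lesssim r\lesssim d_\Om(p(w,r))$. Moreover, Lemma~\ref{lem:dich} gives
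\begin{equation}\label{eq:ends}
p(w,r)\sim y\ \text{ if }r>R_y/2,\qquad p(w,r)\sim y'\ \text{ if }r\le2R_{y'}.
\end{equation}
For type 1 both statements are immediate. For the other types, the first holds because $j\le0$ and $y\in U_{B_y}$. The second holds for type 3 because then $r\le r_Q$, so that $B_j(v)$ is the predecessor of $Q$. In particular $p(w,R)\sim x_0$, and (i) follows.

To check (ii), let $r/2\le r'\le r$. If $y(w,r')=y(w,r)$, then either the two points coincide, or their indices $j$ differ by at most one and Lemma~\ref{lem:dich} applies. Otherwise $y(w,r')=y'$ by \eqref{eq:nest}, and $r'\le R_{y'}<r$. Then \eqref{eq:ends} gives $p(w,r)\sim y'\sim p(w,r')$.

To check (iii), let $d(w,w')\le r$. Suppose that the branches of $w$ and $w'$ separate by passing to different children $y_1\in Y_{Q_1}$ and $y_2\in Y_{Q_2}$ of some node. If $Q_1=Q_2$, then $d(w,w')\ge68\Lambda h_{Q_1}$. If not, then $d(w,w')\ge8\Lambda\max\{r_{Q_1},r_{Q_2}\}$. In both cases $R_{y_1},R_{y_2}<r$. Hence we always have $y(w,r)=y(w',r)=:y$.

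If $y$ is of type 1, the two points coincide. Otherwise let $v,j$ and $v',j'$ be the centers and indices belonging to $w$ and $w'$. Let $i\le\min\{j,j'\}$ be the largest index such that $i=-1$ or $d(v,v')\le2^{-i}R_y$. Since $d(v,v')\lesssim r$, the differences $j-i$ and $j'-i$ are bounded. If $i=-1$, then $B_i(v)=B_i(v')$. If $i\ge0$, then both balls lie in $B_{i-1}(v)$. Boundedly many applications of Lemma~\ref{lem:dich} now give $p(w,r)\sim p(w',r)$.

Lemma~\ref{lem:unif} provides the required domain $V$.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}: necessity}\label{sec:nec}

We now assume that $\xi$ is non-degenerate and that (C) holds. The constants in these assumptions, including $\Delta$ and $C_0$, are part of the data. By the remarks after Lemma~\ref{lem:scale}, the values $\xi(x,r)$ with $r>r_X$ play no role. We replace them by $(r/r_X)^\alpha\xi(x,r_X)$, so that \eqref{eq:decay} holds for all $r>0$.

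Let $\psi=\xi_\eps$ with $0\le\eps\le1$, and write $\cH^\psi=\cH^\psi_\infty$. By Lemma~\ref{lem:scale}(b), $\cH^\psi\simeq\cH^\psi_r$ on sets of diameter $\lesssim r$. With $n=1+\log_2D$, doubling and \eqref{eq:decay} give
\begin{equation}\label{eq:lower}
\psi(b)\ge C(\tau)^{-1}\min\{1,(r_b/r_B)^n\}\,\psi(B)\qquad\text{if }b\text{ meets }\tau B.
\end{equation}
Thus a ball of small gauge has small radius. These estimates are uniform in $\eps$.

\subsection{From separating sets to domains}

The next lemma is the only place where (C) is used. Put $L_0=2C_0+3$.

\begin{lemma}\label{lem:packing}
There is $\vartheta\in(0,1)$, and for every $N\ge1$ there is $\rho\in(0,1)$, with the following property. Let $B$ be a ball of radius $r\le2r_X$, let $E\subset X$, and let $B_1\subset B\cap E$ and $B_2\subset B\setminus E$ be balls with radii in $[r/N,r]$. Let $\cS$ be a finite cover of $L_0B\cap\partial E$ by balls that meet $\partial E$ and have radii in $[\rho r,r]$. Suppose that $\cS^+=\{b\in\cS:r_b>\rho r\}$ satisfies
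\[
\xi(\cS^+)\le\vartheta\,\xi_*,\qquad\text{where }\xi_*:=\min\{\xi(B_1),\xi(B_2)\}.
\]
Then there is a finite disjoint family $\cP$ of balls with $\xi(\cP)>N\xi(B)$ such that each $P\in\cP$ lies in $L_0B$, has radius in $[\rho r,r]$, is concentric with a member of $\cS$, and meets no member of $\cS$ of radius larger than $r_P$.
\end{lemma}

\begin{proof}
We first choose $\vartheta$ small in terms of the data. Next we choose $\lambda\le1/(4N)$, small in terms of the data and $N$, so that $\lambda^\alpha N\xi(B)\le\vartheta\xi_*$. This is possible by \eqref{eq:lower}. The number $\rho\le1/(8N)$ is chosen last.

We start from the closed set
\[
K_0=K_{\rm out}\cup\overline{\tfrac12B_2}\cup\bigcup_{b\in\cS^+}\overline b,\qquad K_{\rm out}=\bigcup_{x\notin L_0B}\overline B(x,r).
\]
List the balls $2^jb$, with $b\in\cS$, $j\ge0$ and $2^jr_b\le r$, as $P_1,\dots,P_J$ in order of non-decreasing radius. Call $P_i$ \emph{active} if
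\[
\cH^\xi(K_{i-1}\cap4P_i)<\lambda^\alpha\xi(P_i).
\]
In that case let $K_i=K_{i-1}\cup\overline{\lambda P_i}$, and otherwise let $K_i=K_{i-1}$. Put $K=K_J$. Since $X$ is $\xi$-thick, in both cases
\begin{equation}\label{eq:Pi}
\cH^\xi(K\cap4P_i)\ge C(\lambda)^{-1}\xi(P_i).
\end{equation}

Go through the active balls from last to first, and keep each one that is disjoint from those already kept. Let $\cP$ be the family of balls that are kept. If $P_i\not\subset L_0B$, or if $P_i$ meets a member of $\cS$ of larger radius, then $K_0\cap4P_i$ contains a ball of radius $r_{P_i}/2$, by \eqref{eq:inball}. As $\lambda$ is small, such a ball $P_i$ is not active. So it only remains to prove that $\xi(\cP)>N\xi(B)$. Suppose that this fails.

Every active $P_j$ meets some $P_i\in\cP$ with $i\ge j$, and then $\overline{\lambda P_j}\subset K_i\cap4P_i$. Since $P_i$ is active, \eqref{eq:decay} gives $\cH^\xi(K_i\cap4P_i)\lesssim\lambda^\alpha\xi(P_i)$. Hence
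\begin{equation}\label{eq:cheap}
\cH^\xi\big(K\setminus(K_{\rm out}\cup\overline{\tfrac12B_2})\big)\lesssim\xi(\cS^+)+\lambda^\alpha\xi(\cP)\le2\vartheta\xi_*.
\end{equation}

Next we claim that
\begin{equation}\label{eq:Kthick}
\cH^\xi(K\cap B(w,s))\ge C(N)^{-1}\xi(w,s)\qquad\text{for }w\in K,\ 0<s\le r,
\end{equation}
with a constant that does not depend on $\rho$. For $w\in K_{\rm out}\cup\overline{\frac12B_2}$ this follows from \eqref{eq:inball}. Any other $w\in K$ lies in a ball $\overline{P_i}$ or $\overline{\lambda P_i}$ that is contained in $K$. If $s\le20r_{P_i}$, then \eqref{eq:inball} applies again. If not, then some $P_j$ concentric with $P_i$ has radius in $(s/10,s/5]$. Thus $4P_j\subset B(w,s)$, and \eqref{eq:Pi} applies. This proves \eqref{eq:Kthick}.

Write $B_1=B(x_0,r_1)$. Each $b\in\cS$ meets $\partial E$, which is disjoint from $B_1$. So if $r_b\le r_1/8$, then $\overline b$ misses $\frac34B_1$. If $r_b>r_1/8$, then $b\in\cS^+$ and $\xi(b)\le\vartheta\xi(B_1)$, so $b$ misses $B_1$ by \eqref{eq:lower}. Since $\lambda r\le r_1/4$, it follows that $K$ misses $\frac12B_1$.

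Let $\Om$ be the component of $X\setminus K$ that contains $x_0$. Then $\Om\subset L_0B$ and $\partial\Om\subset K$, and $d_\Om=d(\cdot,K)\le(L_0+1)r$ on $\Om$. Applying \eqref{eq:Kthick} at nearest boundary points, we see that $\Om$ satisfies \eqref{eq:hyp} with $\ch=4N$ and some $\delta=\delta(N)$. Let $c$ be the corresponding constant in (C), and fix $\rho<1/(10cN)$. Since $r_1/2\le d_\Om(x_0)\le2r$, we may take $R=2r$ in (C). The set $B(x_0,R)\setminus\Om$ contains $\frac12B_2$, so $m(x_0,R)\gtrsim\xi_*$. Thus
\begin{equation}\label{eq:big}
\cH^\xi\big(\partial_{x_0}\Om(c)\cap B(x_0,2C_0r)\big)\gtrsim\xi_*,
\end{equation}
with a constant that does not depend on $N$.

The ball $B(x_0,2C_0r)$ misses $K_{\rm out}$. Suppose that a $c$-John curve from $x_0$ ends in $\overline{\frac12B_2}$. It meets $\partial E$ at a point $z\notin B_2$, where its remaining length is at least $r/(2N)$. A John curve stays in $\Om$ as long as its remaining length is positive. So $z\in\Om$, and $z$ lies in some $b\in\cS\setminus\cS^+$. By \eqref{eq:Pi} the ball $4b$ meets $K$, so $d_\Om(z)\le5\rho r<r/(2cN)$. This violates the John condition.

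Therefore the set in \eqref{eq:big} is contained in the set in \eqref{eq:cheap}. For small $\vartheta$ this is a contradiction.
\end{proof}

As a first application, we show that $X$ is strictly larger than the gauge $\xi$.

\begin{lemma}\label{lem:thick}
There is $\beta\in(0,1)$ such that $X$ is $\xi_\eps$-thick for all $0\le\eps\le\beta$, with a uniform constant.
\end{lemma}

\begin{proof}
Let $B=B(z,r)$ with $r\le\frac12\diam X$, and choose $z'$ with $d(z,z')=3r/4$. Apply Lemma~\ref{lem:packing} with $N=4D^2$, $E=\frac12B$, $B_1=\frac14B$, $B_2=B(z',r/4)$, and a finite cover $\cS$ of $\partial E$ by balls of radius $\rho r$ centered on $\partial E$. Call the balls $\frac14P$, $P\in\cP$, the children of $B$. Their closures are disjoint and lie in $B$, their radii lie in $[\rho r/4,r/4]$, and their total $\xi$-gauge is at least $2\xi(B)$. Define $\beta$ by $(\rho/4)^\beta=1/2$. Then their total $\xi_\beta$-gauge is at least $\xi_\beta(B)$.

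Repeat this in each child. Give $B$ the mass $\xi_\beta(B)$, and divide the mass of each ball among its children in proportion to $\xi_\beta$. We obtain a measure $\nu$ on $B$ with $\nu(\overline b)\le\xi_\beta(b)$ for every ball $b$ of the construction. For $s\le r$, the maximal balls of the construction with radius at most $s$ are disjoint and have radii at least $\rho s/4$, and their closures carry $\nu$. A ball $B'$ of radius $s$ meets boundedly many of them, so $\nu(B')\lesssim\xi_\beta(B')$. Hence $\cH^{\xi_\beta}_r(B)\gtrsim\xi_\beta(B)$.

Radii up to $r_X$ follow by doubling. Smaller exponents follow from $\cH^{\xi_\beta}_r\le r^{\beta-\eps}\cH^{\xi_\eps}_r$.
\end{proof}

\subsection{Induction on scales}

By Lemmas~\ref{lem:avoid} and~\ref{lem:thick}, the following proposition shows that (C) implies (A), and so completes the proof of Theorem~\ref{thm:main}.

\begin{proposition}\label{prop:avoid}
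For some $\eps\in(0,\beta/2]$, the space $X$ has the $\xi_\eps$-avoidance property.
\end{proposition}

\begin{proof}
Let $\psi=\xi_\eps$ and $L=6L_0$. We will choose parameters in the order
\[
\zeta,\quad\kappa,\quad\eta,\quad N,\quad\rho,\quad\eps,
\]
each depending only on the data and the earlier ones. The number $N$ is large and the others are small. Implicit constants do not depend on any of them.

Fix $\sigma>0$; the parameters will not depend on it. It suffices to prove the following statement.
\begin{enumerate}
\item[$(\ast)$] Let $x\in E$, $y\notin E$ and $r=d(x,y)$. Let $\cB$ be a finite cover of $\partial E\cap(B(x,Lr)\cup B(y,Lr))$ with radii at least $\sigma$. Then $\max\{\cM_{Lr}\cB(x),\cM_{Lr}\cB(y)\}>\kappa$.
\end{enumerate}
A geodesic from $x$ to $y$ meets $\partial E$, and hence meets a member of $\cB$. So by \eqref{eq:lower}, $(\ast)$ holds when $r\le\sigma$, provided that $\kappa$ is small. Suppose that $(\ast)$ fails. Choose a counterexample $x,y,E,\cB$ for which $r$ is less than twice its infimum over all counterexamples. Then $(\ast)$ holds, for all sets and covers, whenever the two points are at distance at most $r/2$. Below we use it only for such pairs.

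\smallskip
\emph{Step 1: two points of small density on opposite sides.} By \eqref{eq:decay}, the maximal function is infinite on $\bigcup\cB$. Hence $x,y\notin\partial E$.

Let $z\in\{x,y\}$, $j\ge0$ and $s=2^{-j}r$. The family $\cB'=\cB|_{B(z,2s)}$ satisfies $\psi(\cB')\lesssim\kappa\psi(z,s)$, so its radii are at most $s$ by \eqref{eq:lower}. Consider the gauge $\phi(a,u)=(u/s)^{\beta/2}\psi(a,u)$. Then $\phi(4\cB')\lesssim\kappa\psi(z,s)$, whereas $\cH^\phi(B(z,s))\gtrsim\psi(z,s)$ by Lemma~\ref{lem:thick}. Apply Lemma~\ref{lem:weak}(a) to $\cB'$ and the gauge $C_2\kappa\phi$. The set described there has $\phi$-content $\lesssim\psi(z,s)/C_2$. So if $C_2$ is a large constant and $\kappa$ is small, there is a point $z^j\in B(z,s)$ with
\[
\cM_u\cB(z^j)\le C_2\kappa\,(u/s)^{\beta/2}\qquad\text{for }0<u\le s.
\]

For large $j$ we have $x^j\in E$ and $y^j\notin E$. So the sequence $\dots,x^1,x^0,y^0,y^1,\dots$ has two consecutive terms $a_1\in E$ and $a_2\notin E$. For some $z\in\{x,y\}$ and $s\le r$, these points lie in $B(z,2s)$ and satisfy
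\begin{equation}\label{eq:ai}
\cM_u\cB(a_i)\lesssim\kappa\,(u/s)^{\beta/2}\qquad\text{for }0<u\le s/2.
\end{equation}
Put $B=B(z,3s)$, and discard the members of $\cB$ that miss $2L_0B$. Since $2L_0B\subset B(z,Lr)$, the family $\cB$ covers $2L_0B\cap\partial E$, and $\psi(\cB)\lesssim\kappa\psi(B)$.

\smallskip
\emph{Step 2: an almost minimal set separating two balls.} Let $u_i$ be the largest of the numbers $2^{-j}s$, $j\ge0$, with $\psi(a_i,u_i)\le\zeta\psi(B)$, and let $B_i=B(a_i,u_i)$. For small $\zeta$, \eqref{eq:decay} and \eqref{eq:lower} give
\[
\psi(B_i)\simeq\zeta\psi(B),\qquad\zeta^{1/\alpha}s\lesssim u_i\lesssim\zeta^{1/n}s.
\]
Let $u_-=\min\{u_1,u_2\}$, $u_+=\max\{u_1,u_2\}$ and $\omega=\zeta^{\beta/(2n)}$. For small $\zeta$ we have $4Lu_+\le s$ and, by \eqref{eq:ai},
\[
\cM_{2Lu_+}\cB(a_i)\le C\omega\kappa\le\kappa.
\]
By $(\ast)$ it follows that $d(a_1,a_2)>2u_+$, so $B_1$ and $B_2$ are disjoint.

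Again by $(\ast)$, we have $\cM_{Lu_1}\cB>\kappa$ on $\partial B_1\setminus E$. Only the balls that meet $2LB_1$ contribute to this, and their total gauge is $\lesssim\omega\kappa\psi(B_1)$. By Lemma~\ref{lem:weak}(b), the set $\partial B_1\setminus E$ has a finite cover with radii at least $\sigma$ and total gauge $\lesssim\omega\psi(B_1)$. The same argument applies to $\partial B_2\cap E$.

Call a pair $(E',\cB')$ \emph{admissible} if $B_1\subset E'\subset X\setminus B_2$ and $\cB'$ is a finite cover of $2L_0B\cap\partial E'$ with radii at least $\sigma$. Its \emph{cost} is $\psi(\cB')$. For every set $E$ and every ball $b$,
\begin{equation}\label{eq:surgery}
\partial(E\cup b)\subset(\partial E\setminus b)\cup(\partial b\setminus E).
\end{equation}
Applying this to $E$ and then to a complement, we see that $(E\cup B_1)\setminus B_2$ belongs to an admissible pair of cost $\lesssim(\kappa+\omega\zeta)\psi(B)$. We choose $\zeta$, and then $\kappa$, so small that this cost is at most $\frac12\vartheta\min_i\psi(B_i)$.

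Let $\psi_0$ be the infimum of $\psi(b)$ over all balls $b$ that meet $2L_0B$ and have $r_b\ge\sigma$. It is positive by \eqref{eq:lower}. From now on $(E,\cB)$ denotes an admissible pair whose cost is within $\psi_0/2$ of the infimum of all costs, and for which
\begin{equation}\label{eq:cost}
\psi(\cB)\le\tfrac12\vartheta\min_i\psi(B_i)\le\zeta\psi(B).
\end{equation}
We may assume that every member of $\cB$ meets $2L_0B\cap\partial E$. By \eqref{eq:lower}, all its radii are at most $r_B$.

\smallskip
\emph{Step 3: a density estimate.} We claim that, for small $\eta$, if $v\in L_0B$ is the center of a ball $b_0\in\cB$, then
\begin{equation}\label{eq:density}
\psi(\cB|_{B(v,4Lu)})>\eta\,\psi(v,u)\qquad\text{for }0<u\le u_-.
\end{equation}
Suppose that this fails for some $u$. Note that $B(v,4Lu)\subset2L_0B$, and that the members of $\cB$ meeting this ball have radii at most $u$. By Lemma~\ref{lem:weak}(b), the set
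\[
H=B(v,2u)\cap\{\cM_{3Lu}\cB>\kappa\}
\]
has $\psi$-content $\lesssim(\eta/\kappa)\psi(v,u)$. By Lemma~\ref{lem:thick}, it therefore contains no ball of radius $u/4$. Pick $a\in B(v,u)\setminus H$. The situation is symmetric under exchanging $E$ with $X\setminus E$ and $B_1$ with $B_2$, so we may assume that $a\in E$. Then $(\ast)$ gives
\begin{equation}\label{eq:minority}
B(v,2u)\setminus E\subset H.
\end{equation}
By \eqref{eq:inball} and $u\le u_2$, it follows that $B_2$ misses $B(v,3u/2)$.

For $j\ge0$, put
\[
t_j=(1+2^{-j-1})u,\qquad e_j=t_j-t_{j+1},\qquad\cB_j=\cB|_{B(v,t_j)}.
\]
Since $b_0\in\cB_j$, we have $\psi(\cB_j)\ge\psi_0$ for all $j$. We reach a contradiction by proving inductively that
\begin{equation}\label{eq:DG}
\psi(\cB_j)\le\eta\,2^{-nj}\psi(v,u).
\end{equation}
For $j=0$ this follows from the failure of \eqref{eq:density}. Assume it for the indices $0,\dots,j$.

By \eqref{eq:lower} there is $\eta'\simeq(\eta/\kappa)^{1/n}$ such that, for every ball $b$ that meets $B(v,2u)$ and every $i\ge0$,
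\begin{equation}\label{eq:small}
\psi(b)\le(\eta/\kappa)2^{-ni}\psi(v,u)\quad\Longrightarrow\quad r_b\le\eta'e_i.
\end{equation}
We may assume that $\eta'\le1/6$. In particular, the radii of $\cB_j$ are at most $\eta'e_j$.

Let $W=\overline B(v,t_j-e_j/3)\setminus E$ and $w\in W$. By \eqref{eq:minority} there is $\tau\le3Lu$ with
\[
\kappa\,\psi(w,\tau)<\psi(\cB|_{B(w,\tau)}).
\]
Since $B(w,\tau)\subset B(v,4Lu)$, the failure of \eqref{eq:density} and \eqref{eq:small} give $\tau\le\eta'e_0$. If $1\le i\le j$ and $\tau\le\eta'e_{i-1}$, then $\tau\le e_i/3$, and so $B(w,\tau)\subset B(v,t_i)$. Then \eqref{eq:DG} and \eqref{eq:small} improve the bound to $\tau\le\eta'e_i$. Hence $\tau\le\eta'e_j$, and we conclude that $W\subset\{\cM_{\eta'e_j}\cB_j>\kappa\}$.

By Lemma~\ref{lem:weak}(b), the set $W$ has a finite cover $\cD$ with radii in $[\sigma,10\eta'e_j]$ and $\psi(\cD)\lesssim\psi(\cB_j)/\kappa$. A member of $\cD$ can meet $\partial B(v,t)$ only for $t$ in an interval of length $20\eta'e_j$. By averaging, there is $t\in[t_{j+1}+e_j/3,\,t_j-e_j/3]$ such that $\cD'=\cD|_{\partial B(v,t)}$ satisfies
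\[
\psi(\cD')\le60\eta'\psi(\cD)\lesssim(\eta'/\kappa)\,\psi(\cB_j).
\]
All members of $\cB_{j+1}$ lie in $B(v,t)$, and this ball misses $B_2$. So by \eqref{eq:surgery}, the pair
\[
\big(E\cup B(v,t),\ (\cB\setminus\cB_{j+1})\cup\cD'\big)
\]
is admissible. Almost minimality now gives
\[
\psi(\cB_{j+1})\le\psi(\cD')+\tfrac12\psi_0\le\psi(\cD')+\tfrac12\psi(\cB_{j+1}).
\]
Thus $\psi(\cB_{j+1})\le2\psi(\cD')\le2^{-n}\psi(\cB_j)$, provided that $\eta$ is small in terms of $\kappa$. This proves \eqref{eq:DG}, and hence \eqref{eq:density}.

\smallskip
\emph{Step 4: the contradiction.} Take $N$ so large, in terms of $\zeta$, that $u_-\ge r_B/N$. One more condition on $N$ appears below. Let $\rho$ be given by Lemma~\ref{lem:packing}, and choose $\eps\in(0,\beta/2]$ with $\rho^\eps\ge1/2$.

Form $\cS$ from $\cB$ by increasing to $\rho r_B$ every radius that is smaller than this. Then $\cS^+\subset\cB$, and by \eqref{eq:cost},
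\[
\xi(\cS^+)\le(\rho r_B)^{-\eps}\psi(\cB)\le\vartheta\,r_B^{-\eps}\min_i\psi(B_i)\le\vartheta\min_i\xi(B_i).
\]
So Lemma~\ref{lem:packing} provides a family $\cP$ with $\xi(\cP)>N\xi(B)$.

For $P\in\cP$, apply \eqref{eq:density} at the center of $P$ with $u=\min\{u_-,r_P/(12L)\}$. This gives
\[
\psi(P)\le C(\zeta,\eta)\,\psi(\cB|_{\frac13P}).
\]
If $b\in\cB$ meets $\frac13P$, then $r_b\le r_P$, by the last property of $\cP$. If moreover $r_P\ge3r_b$, then $b\subset P$, and this happens for at most one $P$. Only boundedly many of the disjoint balls $P$ with $r_b\le r_P<3r_b$ meet $b$. Summing over $P$ and using \eqref{eq:cost}, we get $\psi(\cP)\le C'(\zeta,\eta)\,\psi(B)$. Therefore
\[
\xi(\cP)\le(\rho r_B)^{-\eps}\psi(\cP)\le2C'(\zeta,\eta)\,\xi(B).
\]
This is a contradiction if $N\ge2C'(\zeta,\eta)$. Hence $(\ast)$ holds.
\end{proof}

\section{Proofs of Theorem~\ref{thm:regular} and of the corollaries}\label{sec:cor}

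\begin{proof}[Proof of Theorem~\ref{thm:regular}]
An Ahlfors regular space is thick for the gauge $r^s$, $s>0$, exactly when $s\le\dim X$. So $\xi=r^s$ is non-degenerate, and (A) says that $s<s(X)$. By Lemma~\ref{lem:scale}, the property stated in the theorem is equivalent to (C).
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:PI}]
The space $X$ is quasiconvex \cite[Theorem~8.3.2]{HKST}, and the hypotheses are bi-Lipschitz invariant. So we may assume that $X$ is geodesic. The gauge $\psi=\xi_{q-p}$ has codimension at least $p$. Hence, if $b$ meets $B$ and $r_b\le r_B$, then
\begin{equation}\label{eq:codim}
\frac{\mu(b)}{\mu(B)}\le\frac{h_p(b)}{h_p(B)}\lesssim\frac{\psi(b)}{\psi(B)}.
\end{equation}
Summing over a cover of $B$ shows that $X$ is $\psi$-thick.

By \cite[Lemma~3.4]{EGKS}, there is $\eps_0>0$ with the following property. Suppose that $x,y\notin\bigcup4\cB$, and that $h_p(\cB|_{B(z,s)})\le\eps_0h_p(z,s)$ for $z\in\{x,y\}$ and $0<s\le4d(x,y)$. Then $x$ and $y$ are joined by a curve in $B(x,2d(x,y))\setminus\bigcup\cB$.

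If $z\notin\bigcup4\cB$, then the members of $\cB|_{B(z,s)}$ have radii less than $s$, so \eqref{eq:codim} applies to them. A curve from $E$ to $X\setminus E$ meets $\partial E$. Hence $X$ has the $\psi$-avoidance property with $L=4$ and $\kappa\simeq\eps_0$. Lemma~\ref{lem:avoid} gives (A).
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:carpet}]
Let $X\subset[0,1]^2$ be the carpet with the Euclidean metric. It is compact, quasiconvex and Ahlfors regular of dimension $\log8/\log3$. Let $K$ be the middle-thirds Cantor set and $a=\log2/\log3$. The boundary of $E=X\cap\{x_1<1/2\}$ in $X$ lies in $\{1/2\}\times K$, which has zero $s$-content for $s>a$. Thus $s(X)\le a$.

For the reverse inequality we check the avoidance property for $\psi=r^a$, with $L=15$, and apply Lemma~\ref{lem:avoid}. A \emph{cell} is the part of $X$ in one of the closed squares of the construction. It contains scaled copies of $[0,1]\times K$ and $K\times[0,1]$. We measure its horizontal and its vertical segments with the natural probability measure on $K$. A segment is \emph{free} if it misses $\partial E$. A cell is \emph{light} if more than three quarters of its segments in each direction are free.

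In a light cell the free segments form a connected set. They therefore all lie in $E$ or all lie in $X\setminus E$, and we call this the \emph{side} of the cell. Two light cells of equal size with a common edge have the same side, because some free segment of one continues a free segment of the other. A light cell has the same side as a light corner child, because half of its horizontal segments contain a segment of that child. So if a cell and its eight children are light, they all have the same side.

Let $x,y,E,\cB$ and $r$ be as in Definition~\ref{def:avoid}, and suppose that the conclusion fails. A ball of radius $u$ meets a proportion $\lesssim(u/l)^a$ of the segments of a cell of side length $l$. So for small $\kappa$, every cell of side length $l\le3r$ that lies in $B(x,5l)$ or in $B(y,5l)$ is light. Since $x,y\notin\partial E$, we can follow a nested sequence of cells down to each point. This shows that the cells with $l\le3r$ that contain $x$ have side $E$, and those that contain $y$ have side $X\setminus E$.

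Take two such cells with $r<l\le3r$, or with $l=1$ if $r\ge1$. They coincide, share an edge, or share only a corner. In the last case both share an edge with a third cell, because the removed squares have disjoint closures. In every case the two cells have the same side, which is a contradiction.
\end{proof}

\appendix

\section{The John constant depends on $\delta$}\label{sec:app}

The following example shows that $c$ cannot be chosen before $\delta$, either in Theorem~\ref{thm:main} or in the estimate of \cite{EGKS}.

\begin{proposition}
Let $d\ge2$, $0<s\le d$ and $c\ge1$. There is a domain $\Om\subset\R^d$ that satisfies \eqref{eq:hyp} with $\xi=r^s$, $\ch=2$ and some $\delta>0$, and a point $x_0\in\Om$ with $\cH^s_\infty(\partial_{x_0}\Om(c))=0$.
\end{proposition}

\begin{proof}
Choose points $p_1,\dots,p_N$ on the sphere $\Sigma=\{|x|=2\}$ so that each point of $\Sigma$ is within $1/(2c)$ of one of them. Fix $0<\lambda<1/10$ with $N\lambda^s<1$, and let $f_i(x)=p_i+\lambda x$. These maps send $\overline B(0,3)$ into itself, and their attractor $A$ has zero $s$-content. For a finite word $I$, possibly empty, let $f_I$ be the corresponding composition. The set
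\[
K=A\cup\bigcup_If_I(\overline B(0,1))\subset\overline B(0,3)
\]
is compact. Let $|x_0|=4$, and let $\Om$ be the component of $B(0,10c)\setminus K$ that contains $x_0$.

For $w\in K$ and $0<u\le1$, the set $K\cap B(w,u)$ contains a ball of radius $\lambda u/6$. This is clear if $w\in f_I(\overline B(0,1))$ with $u\le6\lambda^{|I|}$. Otherwise $w\in f_J(\overline B(0,3))$ for a word $J$ with $\lambda u/6\le\lambda^{|J|}<u/6$, and then $f_J(\overline B(0,1))\subset B(w,u)$. The exterior of $B(0,10c)$ has the same property. Since $\Om$ is bounded, \eqref{eq:hyp} follows.

A $c$-John curve from $x_0$ has length at most $3c$, so it does not reach the sphere $\{|x|=10c\}$. Suppose that it ends in $f_I(\overline B(0,1))$. Then it crosses $f_I(\Sigma)$ at a point where its remaining length is at least $\lambda^{|I|}$. That point is within $\lambda^{|I|}/(2c)$ of some $f_I(p_i)\in K$, which violates the John condition. Hence $\partial_{x_0}\Om(c)\subset A$.
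\end{proof}

\begin{thebibliography}{99}

\bibitem{Az}
{\sc Azzam, J.}
Accessible parts of the boundary for domains with lower content regular complements.
{\em Ann. Acad. Sci. Fenn. Math. 44}, 2 (2019), 889--901.

\bibitem{BBE}
{\sc Balka, R., Buczolich, Z., and Elekes, M.}
A new fractal dimension: the topological Hausdorff dimension.
{\em Adv. Math. 274} (2015), 881--927.

\bibitem{CC}
{\sc Caputo, E., and Cavallucci, N.}
Poincar\'e inequality and energy of separating sets.
arXiv:2401.02762, 2024.

\bibitem{DS}
{\sc David, G., and Semmes, S.}
Quasiminimal surfaces of codimension 1 and John domains.
{\em Pacific J. Math. 183}, 2 (1998), 213--277.

\bibitem{EB}
{\sc Eriksson-Bique, S.}
Alternative proof of Keith--Zhong self-improvement and connectivity.
{\em Ann. Acad. Sci. Fenn. Math. 44}, 1 (2019), 407--425.

\bibitem{EGKS}
{\sc Eriksson-Bique, S., Gibara, R., Korte, R., and Shanmugalingam, N.}
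Sharp Hausdorff content estimates for accessible boundaries of domains in metric measure spaces of controlled geometry.
arXiv:2311.11960, 2023.

\bibitem{EGKS0}
{\sc Eriksson-Bique, S., Gibara, R., Korte, R., and Shanmugalingam, N.}
Traces of Newton--Sobolev functions on the visible boundary of domains in doubling metric measure spaces supporting a $p$-Poincar\'e inequality.
arXiv:2308.09800, 2023.

\bibitem{GK}
{\sc Gibara, R., and Korte, R.}
Accessible parts of the boundary for domains in metric measure spaces.
{\em Ann. Fenn. Math. 47}, 2 (2022), 695--706.

\bibitem{HKST}
{\sc Heinonen, J., Koskela, P., Shanmugalingam, N., and Tyson, J.~T.}
{\em Sobolev spaces on metric measure spaces}, vol.~27 of {\em New Mathematical Monographs}.
Cambridge University Press, Cambridge, 2015.

\bibitem{KZ}
{\sc Keith, S., and Zhong, X.}
The Poincar\'e inequality is an open ended condition.
{\em Ann. of Math. (2) 167}, 2 (2008), 575--599.

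\bibitem{KoLa}
{\sc Korte, R., and Lahti, P.}
Relative isoperimetric inequalities and sufficient conditions for finite perimeter on metric spaces.
{\em Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire 31}, 1 (2014), 129--154.

\bibitem{KL}
{\sc Koskela, P., and Lehrb\"ack, J.}
Weighted pointwise Hardy inequalities.
{\em J. Lond. Math. Soc. (2) 79}, 3 (2009), 757--779.

\bibitem{KNN}
{\sc Koskela, P., Nandi, D., and Nicolau, A.}
Accessible parts of boundary for simply connected domains.
{\em Proc. Amer. Math. Soc. 146}, 8 (2018), 3403--3412.

\bibitem{MTW}
{\sc Mackay, J.~M., Tyson, J.~T., and Wildrick, K.}
Modulus and Poincar\'e inequalities on non-self-similar Sierpi\'nski carpets.
{\em Geom. Funct. Anal. 23}, 3 (2013), 985--1034.

\bibitem{Ra}
{\sc Rajala, T.}
Approximation by uniform domains in doubling quasiconvex metric spaces.
arXiv:2001.01514, 2020.

\end{thebibliography}

\end{document}
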